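\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Duh}{\mathsf{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\realpart}{Re}

\title[Sharp energy decay for wave equations]{Sharp energy decay and the tail
of the asymptotic profile for semilinear wave equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tail of the asymptotic profile for dissipative cubic wave
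equations in two space dimensions. Under strict dissipation the energy is
$O\bigl(1/(\sqrt{\log t}\,\log\log t\,\log\log\log t\cdots)\bigr)$, where the
product continues as long as the iterated logarithms exceed one. This rate is
attained along a sequence of times for any nonzero data of sufficiently small
amplitude. For the cubic damping, the asymptotics and the upper bound hold
without any smallness. We also find the exact rate under weak dissipation.
Finally, we show that the damping $|\pa_tu|^{p-1}\pa_tu$ in $\R^n$ drives the
energy of every solution to zero when $1+2/n<p\le 1+2/(n-1)$, the range left
open by Mochizuki and Motai.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of solutions to
\begin{align}
&\Box u=F(\pa u), && (t,x)\in(0,\infty)\times\R^2,\label{Eq}\\
&u(0,x)=\eps f(x),\quad \pa_tu(0,x)=\eps g(x), && x\in\R^2.\label{Data}
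\end{align}
Here $\Box=\pa_t^2-\Delta$, $\pa=(\pa_0,\pa_1,\pa_2)=(\pa_t,\nabla)$,
$f,g\in C_0^\infty(\R^2;\C)$, $\eps>0$, and
\begin{equation}\label{Cubic}
F(\pa u)=\sum_{a,b,c=0}^2p_{abc}(\pa_au)(\pa_bu)(\overline{\pa_cu}),
\qquad p_{abc}\in\C .
\end{equation}
Real cubic equations are included by taking real coefficients and data.
For $\omega\in\Sph^1$ we set
$$
\hat\omega=(-1,\omega),\qquad K(\omega)=F(\hat\omega),\qquad
k(\omega)=\realpart K(\omega),
$$
and we call $\|u(t)\|_E^2=\frac12\int|\pa u(t,x)|^2dx$ the energy.

In the real case, small solutions are global if $K\equiv0$
(Godin~\cite{God}), and more generally under the \emph{Agemi condition}
$k\ge0$ (Hoshiga~\cite{Hos}, Kubo~\cite{Kub}).
Katayama--Murotani--Sunagawa~\cite{KMuS} treated \eqref{Cubic} with $k\ge 0$.
They approximated $\pa u$ by $\hat\omega t^{-1/2}P(\log t,|x|-t,x/|x|)$, where
\begin{equation}\label{ODE}
\pa_\tau P=-\frac{K(\omega)}2|P|^2P,\qquad
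P(0,\sigma,\omega)=P_0(\sigma,\omega),
\end{equation}
and proved $|P_0|\le C\eps\jb\sigma^{\mu-1}$ for small $\mu>0$. Here
$\jb\sigma=(1+\sigma^2)^{1/2}$. When $\min k>0$, as for
$F=-|\pa_tu|^2\pa_tu$, this gives
$$
\|u(t)\|_E^2=O\bigl((\log t)^{-1/2+\delta}\bigr)
$$
for any given $\delta>0$ and small $\eps$.
Katayama--Matsumura--Sunagawa~\cite{KMaS} obtained the same rate for systems.
For real equations in which $k\not\equiv0$ has zeros, of maximal order $2\nu$,
Nishii--Sunagawa--Terashita~\cite{NST} obtained
$O((\log t)^{-1/(2\nu)+\delta})$ and asked for the optimal rates. The papers
\cite{KMaS,NST} also allow quadratic null forms and higher order terms, which
we do not consider.

Less is known for large data. For the equation
\begin{equation}\label{Damp}
\Box u=-|\pa_tu|^{p-1}\pa_tu,\qquad (t,x)\in(0,\infty)\times\R^n,
\end{equation}
Mochizuki--Motai~\cite{MM} proved energy decay for a dense class of data when
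$1<p\le1+2/n$, and non-decay for some data when $n\ge2$ and $p>1+2/(n-1)$.
Polynomial rates within the first range were found later; see \cite{TY,WY} and
the recent account in \cite{Dao}. Decay in the intermediate range, which is
$2<p\le3$ for $n=2$, is stated as an open problem in \cite{KMuS}.

Our aim is to find the true behavior of $P_0$ as $\sigma\to-\infty$, and with it
the optimal rates of energy decay. We will also remove the smallness assumption
for the cubic damping, and close the gap for \eqref{Damp} in all dimensions.

\section{The main result and its applications}

\subsection{Asymptotic behavior and the tail of the profile}
Fix $0<\mu\le1/100$. We treat two situations at the same time.
\begin{itemize}
\item[(S)] $F$ is given by \eqref{Cubic}, $k\ge0$ on $\Sph^1$, and $\eps$ is
sufficiently small in terms of $F,f,g,\mu$.
\item[(L)] $F=-|\pa_tu|^2\pa_tu$, so that $K\equiv1$; $\eps=1$; and
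$f,g\in C_0^\infty(\R^2;\C)$ are arbitrary.
\end{itemize}
Constants may depend on $F,f,g,\mu$. They are independent of $\eps$ unless we
write $C_\eps$ or $O_\eps$. The solution to \eqref{ODE} is
\begin{equation}\label{Expl}
P=P_0\exp\left(-\frac K2\int_0^\tau\frac{|P_0|^2\,d\tau'}{1+k|P_0|^2\tau'}\right),
\qquad |P|^2=\frac{|P_0|^2}{1+k|P_0|^2\tau},
\end{equation}
and we associate with it the functions
$$
a(y,\omega)=e^yP_0(-e^y,\omega),\qquad
M(\tau,\omega)=\frac{K(\omega)}2\int_\R(|P|^2P)(\tau,\sigma,\omega)\,d\sigma .
$$
Define $\Lambda(y)=1$ for $y\le1$ and $\Lambda(y)=y\Lambda(\log y)$ for $y>1$.
Thus
$$
\Lambda(y)=y\cdot\log y\cdot\log\log y\cdots,
$$
where exactly the factors larger than one are kept.

\begin{thm}\label{Main}
Assume {\rm(S)} or {\rm(L)}. Then \eqref{Eq}--\eqref{Data} has a unique global
smooth solution. There are $T\ge1$, with $T=1$ in case {\rm(S)}, and a
continuous function $P_0$ on $\R\times\Sph^1$ such that
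\begin{equation}\label{Asym}
\pa u(t,r\omega)=\hat\omega\,t^{-1/2}P\bigl(\log(t/T),r-t,\omega\bigr)
+O\bigl(\eps t^{4\mu-3/2}\jb{t-r}^{-3\mu}\bigr)
\end{equation}
for $t\ge T$. The function $P_0$ has the following properties.
\begin{enumerate}
\item[(i)] $|P_0(\sigma,\omega)|\le C\eps\jb\sigma^{-1}\log\log(16+|\sigma|)$.
\item[(ii)] Suppose that
\begin{equation}\label{Sector}
|K(\omega)|\le Ck(\omega),\qquad\omega\in\Sph^1,
\end{equation}
which is automatic for real equations. Then $|P_0|\le C\eps\jb\sigma^{-1}$, and
\begin{equation}\label{Tail}
a(y,\omega)=M(y,\omega)+O(\eps y^{-3/2}\log y),\qquad y\ge2 .
\end{equation}
\item[(iii)] Suppose that $\min k>0$. Then there is a continuous function $A$ on
$\R\times\Sph^1$ satisfying
\begin{equation}\label{FE}
2e^{2y}A(e^{2y},\omega)=A(y,\omega)
\end{equation}
such that $a(y,\omega)=A(y,\omega)+O_\eps(y^{-4/3})$ for $y\ge2$. Moreover
\begin{equation}\label{Best}
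|P_0(\sigma,\omega)|\le\frac{C_\eps}{\Lambda(|\sigma|)} .
\end{equation}
\item[(iv)] Suppose that $\min k>0$ and $(f,g)\ne(0,0)$. Then $A\not\equiv0$ for
all sufficiently small $\eps$, and
$\limsup_{\sigma\to-\infty}\Lambda(|\sigma|)|P_0(\sigma,\omega)|>0$ for some
$\omega$.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) In case (S), the global existence and \eqref{Asym} are due to \cite{KMuS}.
What we add is (i)--(iv) and the case (L).\\
(2) The iterated logarithms arise as follows. By \eqref{Tail}, the nonlinear
term at time $t$ determines the profile at distance $t$ behind the light cone.
That term is in turn governed by the profile at distance about
$\sqrt{\log t}$. Equation \eqref{FE} expresses this feedback.\\
(3) We do not know whether $A\not\equiv0$ for every nonzero large datum, or
whether the double logarithm in (i) is needed when \eqref{Sector} fails.
\end{rmk}

The construction of $P_0$ follows \cite{KMuS}. The main new step is to compute
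the tail from $(t\pa_t+x\cdot\nabla+\frac12)u$, whose source is quintic up to
harmless terms. The general principle that tails are dictated by the behavior
of the solution near null infinity was developed for other equations by
Luk--Oh~\cite{LO} and Luk--Oh--Yu~\cite{LOY}. Theorem~\ref{Main} is proved in
Section~\ref{SecMain}, on the basis of
Sections~\ref{SecPre}--\ref{SecKey}. The two corollaries below are proved in
Section~\ref{SecCor}.

\subsection{The case of strict dissipation: The optimal rate}

\begin{cor}\label{Strict}
Assume {\rm(L)}, or {\rm(S)} with $\min k>0$. Then, as $t\to\infty$,
\begin{equation}\label{EnAsym}
\sqrt{\log t}\,\|u(t)\|_E^2=\frac\pi2\int_{\Sph^1}
\frac{|A(\frac12\log\log t,\omega)|}{\sqrt{k(\omega)}}\,d\omega
+O_\eps\bigl((\log\log t)^{-4/3}\bigr).
\end{equation}
The quantity
\begin{equation}\label{Limsup}
\limsup_{t\to\infty}\sqrt{\log t}\;\Lambda(\log\log t)\,\|u(t)\|_E^2
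\end{equation}
is finite, and it is positive if and only if $A\not\equiv0$. In particular it is
positive if $(f,g)\ne(0,0)$ and $\eps$ is sufficiently small.
\end{cor}

\begin{rmk}\label{Osc}
A matching lower bound for all large $t$ is false in general. If
$F=-|\pa_tu|^2\pa_tu$ and $(f,g)\ne(0,0)$ is real and radial, then for small
$\eps$ the lower limit corresponding to \eqref{Limsup} is zero. This is also
proved in Section~\ref{SecCor}.
\end{rmk}

\subsection{The case of weak dissipation}
Write $\omega=e^{i\theta}$, and suppose that the trigonometric polynomial
$k\ge0$ has zeros but does not vanish identically. Near each of its finitely
many zeros $\omega^j=e^{i\theta_j}$ we have
$k=(c_j+o(1))(\theta-\theta_j)^{2\nu_j}$ with $c_j>0$. Put $\nu=\max_j\nu_j$.
Let $\FF$ be the radiation field of $(f,g)$, given by \eqref{Rad} below.

\begin{cor}\label{Weak}
Assume {\rm(S)} with $k$ as above. If $\nu=1$, assume also \eqref{Sector}. Then
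$$
\lim_{t\to\infty}(\log t)^{\frac1{2\nu}}\|u(t)\|_E^2
=\frac{\pi}{\nu\sin\frac{\pi}{2\nu}}\sum_{j:\,\nu_j=\nu}c_j^{-\frac1{2\nu}}
\int_\R|P_0(\sigma,\omega^j)|^{2-\frac1\nu}d\sigma<\infty .
$$
The limit is positive for small $\eps$ if $\FF(\cdot,\omega^j)\not\equiv0$ for
some $j$ with $\nu_j=\nu$.
\end{cor}

This answers the question of \cite{NST} for cubic nonlinearities. For their
examples $-(\pa_1u)^2\pa_tu$, $-(\pa_1u)^2(\pa_tu+\pa_2u)$ and
$-(\pa_tu+\pa_2u)^3$, the optimal rates of the energy are $(\log t)^{-1/2}$,
$(\log t)^{-1/4}$ and $(\log t)^{-1/6}$. That the zeros of the dissipation
determine the sharp rate was shown for derivative Schr\"odinger equations by
Li--Nishii--Sagawa--Sunagawa~\cite{LNSS}.

\subsection{Nonlinear damping of general power}
Equation \eqref{Damp} is globally solvable for $C_0^\infty$-data \cite{LS}.
Since the damping is monotone, $\|u(t)-\tilde u(t)\|_E$ is nonincreasing for any
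two solutions. The flow therefore extends by continuity to all data of finite
energy. The first of our estimates for case (L) also yields the following
result.

\begin{thm}\label{Gap}
Let $n\ge1$ and $(n-1)(p-1)\le2<n(p-1)$. Then every finite energy solution to
\eqref{Damp} satisfies $\lim_{t\to\infty}\|u(t)\|_E=0$.
\end{thm}

Together with \cite{MM}, this shows for $n\ge2$ and $p>1$ that the energy of all
solutions tends to zero exactly when $p\le1+2/(n-1)$. The proof is in
Section~\ref{SecGap}.

\section{Preliminaries}\label{SecPre}

Fix $R\ge1$ such that $f=g=0$ for $|x|\ge R$. Then $u=0$ for $|x|\ge t+R$. We
write $r=|x|$, $\omega=x/r$ and $\sigma=r-t$. The letter $\Gamma$ stands for
Klainerman's vector fields
$$
S=t\pa_t+x\cdot\nabla,\quad L_j=t\pa_j+x_j\pa_t,\quad
\Omega=x_1\pa_2-x_2\pa_1,\quad\pa_a .
$$
We put $|\phi|_s=\sum_{|\alpha|\le s}|\Gamma^\alpha\phi|$ and
$\|\phi\|_s=\||\phi|_s\|_{L^2}$. Recall that $\Box S=(S+2)\Box$, that the other
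fields commute with $\Box$, and that $[\Gamma,\pa_a]$ is a constant linear
combination of the $\pa_b$. We also have (see \cite[Section 3]{KMuS})
\begin{equation}\label{Lind}
\jb{t-r}|\pa\phi|_s\le C|\phi|_{s+1}.
\end{equation}
The same facts hold in $\R^n$, with all the rotations in place of $\Omega$.
For $D_\pm=(\pa_r\pm\pa_t)/2$ and $\pa_+=2D_+$, a direct computation gives
\begin{equation}\label{Frame}
\begin{gathered}
2(t+r)D_+=S+\omega\cdot L,\qquad 2\sigma D_-=S-\omega\cdot L,\\
\pa=\hat\omega D_-+(1,\omega)D_++(0,-\omega_2,\omega_1)r^{-1}\Omega .
\end{gathered}
\end{equation}

The solution to $\Box u_0=0$ with data $(f,g)$ satisfies
\begin{gather}
|u_0(t,x)|\le C\jb t^{-1/2}\jb{t-r}^{-1/2},\label{Free}\\
\lim_{t\to\infty}D_-(r^{1/2}u_0)\bigl(t,(t+\sigma)\omega\bigr)
=\FF(\sigma,\omega):=\frac{\pa_\sigma}{2\sqrt2\,\pi}\int_\sigma^\infty
\frac{\mathcal R(s,\omega)}{\sqrt{s-\sigma}}\,ds,\label{Rad}
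\end{gather}
where $\mathcal R(s,\omega)=\int_{x\cdot\omega=s}g-\pa_s\int_{x\cdot\omega=s}f$
(see \cite[Section 6.2]{Hor97}). Let $\Duh G$ denote the solution to
$\Box\phi=G$ with zero data. H\"ormander's estimate \cite{Hor88} states that
\begin{equation}\label{Hor}
\jb t^{1/2}|\Duh G(t,x)|\le C\int_0^t\jb s^{-1/2}\||G(s)|_1\|_{L^1}\,ds .
\end{equation}

We need more precise information on $\Duh$. In polar coordinates,
\begin{equation}\label{Polar}
\Duh G(t,r\omega)=\frac1{2\pi}\int_0^t\!\int_0^\infty\!\!\int_{-\pi}^\pi
\Bigl(X-Y\sin^2\frac\theta2\Bigr)_+^{-1/2}
G(s,\lambda e^{i\theta}\omega)\,\lambda\,d\theta\,d\lambda\,ds,
\end{equation}
where $X=(t-s)^2-(r-\lambda)^2$ and $Y=4r\lambda$. The integral
$I=\int_{-\pi}^\pi(X-Y\sin^2\frac\theta2)_+^{-1/2}d\theta$ vanishes for $X<0$.
For $X>0$ it is the complete elliptic integral
$4\int_0^{\pi/2}(m-\min\{X,Y\}\sin^2\theta)^{-1/2}d\theta$ with
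$m=\max\{X,Y\}$. Hence
\begin{align}
I&\le Cm^{-1/2}\log\bigl(2+Y/|X-Y|\bigr),\label{Ell1}\\
I&=2\pi Y^{-1/2}\bigl(1+O(X/Y)\bigr)\quad\text{if }0<X\le Y/2.\label{Ell2}
\end{align}

\begin{lem}\label{Kernel}
Let $\ell\ge1$. Suppose that $G(s,z)$ is supported in
$\{\ell\le1+s\le2\ell,\ |z|\le s+R\}$ and that
$|G(s,z)|\le\ell^{-3/2}\gamma(|z|-s)$. If $\rho=t-r$ satisfies
$8R\le\rho\le t/2$, then
$$
t^{1/2}|\Duh G(t,x)|\le C\min\{1,(\ell/\rho)^{1/2}\}\|\gamma\|_{L^1(\R)} .
$$
\end{lem}

\begin{proof}
We have $X-Y=(\rho-s-\lambda)(t-s+r+\lambda)$, and the second factor is
comparable to $t$. Also $Y$ is comparable to $t\lambda$, and $\lambda\le C\ell$.
If $\ell\le\rho/8$, then $s+\lambda\le5\rho/8$, so that $m\ge X-Y\ge ct\rho$.
Otherwise we use $m\ge Y$. In both cases \eqref{Ell1} yields
$$
t^{1/2}\lambda I\le\frac{C\ell}{(\ell+\rho)^{1/2}}
\log\Bigl(2+\frac{\ell}{|\rho-2s-\sigma'|}\Bigr),\qquad\sigma'=\lambda-s .
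$$
For fixed $\sigma'$, the integral of the logarithm over $\ell\le1+s\le2\ell$ is
at most $C\ell$. It remains to integrate in $\sigma'$.
\end{proof}

\begin{lem}\label{Sob}
Let $\phi$ be smooth and supported in $\{|x|\le t\}$. For $t\ge2$, $m\ge2$ and
$q=4,6$ we have
\begin{align}
\|\phi\|_{L^q}&\le Ct^{1/q-1/2}\|\phi\|_0^{2/q}\|\phi\|_1^{1-2/q},\label{GN}\\
\|\phi\|_{L^\infty}&\le Ct^{-1/2}
\bigl(\|\phi\|_1\sqrt{\log m}+m^{-1}\|\phi\|_2\bigr),\label{BG1}\\
\|\phi\|_{L^\infty}&\le C\bigl(\|\nabla\phi\|_{L^2}\sqrt{\log m}
+m^{-1}t\|\nabla^2\phi\|_{L^2}\bigr).\label{BG2}
\end{align}
\end{lem}

\begin{proof}
On $\R^2$ and on $\R\times\Sph^1$ we have the Gagliardo--Nirenberg inequality
$\|\phi\|_{L^q}\le C\|\phi\|_{L^2}^{2/q}\|\phi\|_{H^1}^{1-2/q}$. Splitting at
frequency $m$ gives the Brezis--Gallouet inequality \cite{BG} in the form
$$
\|\phi\|_{L^\infty}\le C(\|\phi\|_{H^1}\sqrt{\log m}+m^{-1}\|\phi\|_{H^2}).
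$$
With a smooth function of $r/t$, split $\phi$ into pieces supported in
$r\ge t/4$ and in $r\le t/2$. Let $j\le2$. The $H^j(dr\,d\theta)$ norm of the
first piece is at most $Ct^{-1/2}\|\phi\|_j$. By \eqref{Lind}, the $H^j$ norm of
the second piece in the variable $x/t$ is at most $Ct^{-1}\|\phi\|_j$. This
proves \eqref{GN} and \eqref{BG1}. For \eqref{BG2}, use the variable $x/t$ for
the whole of $\phi$, together with Poincar\'e's inequality.
\end{proof}

\section{Estimates for large data}\label{SecLarge}

The asymptotic analysis will rest on a single estimate.

\begin{prp}\label{Apriori}
Under {\rm(S)} or {\rm(L)}, the smooth solution is global and
\begin{equation}\label{Basic}
|u(t,x)|_2\le C\eps\jb t^{\mu-1/2}.
\end{equation}
\end{prp}

In case (S) this is proved in \cite[Section 6]{KMuS}; see Step 2 of the proof of
Proposition 6.1 there. We turn to large data. In this section and in
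Section~\ref{SecGap} we move the initial time to $t_*=R+2$, so that solutions
are supported in $\{|x|\le t\}$. This only adds constant multiples of the
$\pa_a$ to the vector fields. We set
$$
v=\pa_tu,\qquad N_j(t)^2=1+\sum_{|\alpha|\le j}\|\Gamma^\alpha u(t)\|_E^2 .
$$
From $t\pa_ju=L_ju-x_jv$ we get
\begin{equation}\label{Boost}
|\pa u|\le C(|v|+t^{-1}|Lu|).
\end{equation}

We state the first step in a form which also serves for Theorem~\ref{Gap}.
For $1\le m\le\infty$ consider
\begin{equation}\label{Trunc}
\Box u+h(v)=0,\qquad h(v)=bv,\qquad b=\frac{|v|^{p-1}}{1+m^{-1}|v|^{p-1}},
\end{equation}
with data in $C_0^\infty(\R^n)$. If $m<\infty$, then $h$ is $C^1$ and globally
Lipschitz. The solution is then global and belongs to
$\bigcap_{j=0}^2C^j_tH_x^{2-j}$, which justifies the energy identity for
$\Gamma u$. We allow $m=\infty$ only for $(n,p)=(2,3)$, in which case $u$ is the
smooth solution on its interval of existence.

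\begin{lem}\label{First}
Let $(n-1)(p-1)\le2<n(p-1)$, and put
$$
D(t)=\int b\Bigl(|\pa u|^2+\sum_\Gamma|\pa_t\Gamma u|^2\Bigr)dx .
$$
Then $N_1(t)+\int_{t_*}^tD(s)\,ds\le C$, with $C$ independent of $t$ and $m$.
\end{lem}

\begin{proof}
Identify $\C$ with $\R^2$. The differential of $h$ satisfies
$h'(v)z\cdot z\ge b|z|^2$ and $|h'(v)z|\le pb|z|$. Since
$\Gamma v=\pa_t\Gamma u+O(|\pa u|)$, we have
$$
\Box\Gamma u+h'(v)\pa_t\Gamma u=O(b|\pa u|).
$$
The energy identity and Young's inequality give
$(N_1^2)'+D/2\le C\int b|\pa u|^2dx$.

The function $d(t)=\int b|v|^2dx$ has integral at most $\|u(t_*)\|_E^2$. Also
$b^{(p+1)/(p-1)}\le b|v|^2$. Sobolev's inequality on the ball of radius $t$
gives $\|Lu\|_{L^{p+1}}\le Ct^{1-\frac n2+\frac n{p+1}}N_1$. Therefore, by
\eqref{Boost} and the inequalities of H\"older and Young,
\begin{align*}
\int b|\pa u|^2dx&\le Cd+Cd^{\frac{p-1}{p+1}}\,t^{-\frac{n(p-1)}{p+1}}N_1^2
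\le C\bigl(d+t^{-n(p-1)/2}\bigr)N_1^2 .
\end{align*}
The coefficient is integrable because $n(p-1)>2$. Gronwall's lemma concludes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{Apriori}$ in case {\rm(L)}]
We work on the interval of existence. By Lemma~\ref{First}, $N_1$ is bounded and
$D$ is integrable.
\medskip

\noindent{\bf Step 1: The second order energy.}
For $|\alpha|\le2$ we have
$$
\Box\Gamma^\alpha u+h'(v)\pa_t\Gamma^\alpha u=O(|v|\,|\pa u|_1^2).
$$
Using the dissipation $|v|^2|\pa_t\Gamma^\alpha u|^2$ and Young's inequality, we
get $(N_2^2)'\le C\int|\pa u|_1^4dx$. Let $\phi$ be the real or imaginary part
of a component of $\pa u$. Each $\Gamma$ has constant space-time divergence
$c_\Gamma$, and
$$
\operatorname{div}_{t,x}\bigl(\phi(\Gamma\phi)^3\Gamma\bigr)
=(\Gamma\phi)^4+3\phi(\Gamma\phi)^2\Gamma^2\phi+c_\Gamma\phi(\Gamma\phi)^3 .
$$
Integrating and using Young's inequality again, we find
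$$
\int_{t_*}^t\!\!\int(\Gamma\phi)^4dx\,ds\le C
+C\int_{t_*}^t\|\pa u\|_{L^\infty}^2N_2^2\,ds
+Ct\|\phi(t)\|_{L^4}\|\Gamma\phi(t)\|_{L^4}^3 .
$$
By \eqref{GN}, the last term is at most $CN_2(t)^{3/2}$, which can be absorbed
into $N_2(t)^2$. Since also $\int\phi^4dx\le C\|\pa u\|_{L^\infty}^2N_2^2$,
Gronwall's lemma yields
\begin{equation}\label{N2}
\log N_2(t)\le CZ(t),\qquad Z(t):=1+\int_{t_*}^t\|\pa u(s)\|_{L^\infty}^2ds .
\end{equation}

\noindent{\bf Step 2: The growth of $Z$.}
Put $\Theta=\log(tN_2^2)$, so that $\Theta\le C(\log t+Z)$. We have
$\||v|^2\|_1\le CD^{1/2}$ by the definition of $D$, and
$\||v|^2\|_2\le CN_2^2$ by Lemma~\ref{Sob}. Apply \eqref{BG1} to $|v|^2$ and
\eqref{BG2} to $Lu$, in both cases with the parameter $tN_2^2$. This gives
$$
\|v\|_{L^\infty}^2\le Ct^{-1/2}\bigl(\sqrt{D\Theta}+t^{-1}\bigr),\qquad
\|Lu\|_{L^\infty}^2\le C\Theta .
$$
Set $\zeta(t)=\int_{t_*}^t\sqrt{D(s)/s}\,ds$. By \eqref{Boost},
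$$
Z(t)\le C+C\zeta(t)\sqrt{\log t+Z(t)}+C\int_{t_*}^ts^{-2}Z(s)\,ds .
$$
The second term on the right is nondecreasing, so Gronwall's lemma removes the
last one. It follows that $Z\le C(1+\zeta\sqrt{\log t}+\zeta^2)$.

In particular $N_2$, and hence $\|\pa u\|_{L^\infty}$, is bounded on bounded
intervals, and the solution is global. For any fixed $t_1\ge t_*$ and
$t\ge t_1$,
$$
\zeta(t)\le\zeta(t_1)+\Bigl(\log t\int_{t_1}^\infty D\,ds\Bigr)^{1/2}.
$$
Thus $\zeta=o(\sqrt{\log t})$ and $Z=o(\log t)$. By \eqref{N2},
$N_2\le C_\delta t^\delta$ for every $\delta>0$.
\medskip

\noindent{\bf The final step.}
For $|\alpha|\le3$ we have
$$
\Box\Gamma^\alpha u+h'(v)\pa_t\Gamma^\alpha u=O(|\pa u|_1^2|\pa u|_2).
$$
Estimating each factor in $L^6$ by \eqref{GN}, we obtain
$N_3'\le Ct^{-1}N_2^{7/3}N_3^{2/3}$. Hence $N_3\le C_\delta t^\delta$ for every
$\delta>0$. Now \eqref{BG1} implies
$$
\||F(\pa u)|_3\|_{L^1}\le C\||\pa u|_1\|_{L^\infty}N_3^2
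\le Ct^{-1/2}N_3^3\le Ct^{\mu-1/2}.
$$
Applying \eqref{Free} and \eqref{Hor} to $\Gamma^\alpha u$ with $|\alpha|\le2$
gives \eqref{Basic}.
\end{proof}

\section{Reduction to the profile equation}\label{SecRed}

We return to the initial time $0$ and assume (S) or (L). Put
$$
\psi=r^{1/2}u,\qquad U=D_-\psi,\qquad \mathbf e=t^{1/2}\pa u-\hat\omega U,
$$
and $W_T=\{t\ge2T,\ -t/2\le\sigma\le R\}$. We regard functions on $W_1$ as
functions of $(t,\sigma,\omega)$. Then $\pa_+$ is the $t$-derivative at fixed
$(\sigma,\omega)$.

By \eqref{Frame}, we have
$\mathbf e=t^{-1/2}\sum_{|\alpha|\le1}c_\alpha(x/t)\Gamma^\alpha u$ with
$c_\alpha$ smooth away from the origin. Thus \eqref{Lind}, \eqref{Frame} and
\eqref{Basic} give
\begin{equation}\label{Ue}
|U|_1+|t\pa_+U|\le C\eps t^\mu\jb\sigma^{-1},\qquad
|\mathbf e|+|t\pa_+\mathbf e|+t|D_+^2\psi|\le C\eps t^{\mu-1}
\end{equation}
in $W_1$. The equation \eqref{Eq} can be written as
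$$
-2\pa_+U=r^{1/2}t^{-3/2}F(\hat\omega U+\mathbf e)+r^{-3/2}(\Omega^2u+u/4).
$$
Since $F(\hat\omega U)=K|U|^2U$, we obtain
\begin{equation}\label{Transp}
\pa_+U=-\frac K{2t}|U|^2U+H,\qquad
|H|\le C\eps t^{3\mu-2}\jb\sigma^{-2\mu}\quad\text{in }W_1 .
\end{equation}
We use the following special case of \cite[Lemma 5.1]{KMuS}.

\begin{lem}\label{ODELem}
Given $K_0,c_0>0$, there are $\eta_0,C>0$ with the following property. Let
$\realpart K\ge0$, $|K|\le K_0$, $t_0\ge1$,
$c_0^{-1}\jb\sigma<t_0<c_0\jb\sigma$ and $0<\eta\le\eta_0$. Suppose that
$z'=-\frac K{2t}|z|^2z+J$ for $t\ge t_0$, where $J$ is continuous and
$$
|z(t_0)|\le\eta\jb\sigma^{\mu-1},\qquad
|J(t)|\le\eta\jb\sigma^{-2\mu}t^{3\mu-2}.
$$
Then there is a solution to $q'=-\frac K2|q|^2q$ on $[0,\infty)$ with
$|q(0)|\le C\eta\jb\sigma^{\mu-1}$ and
$|z(t)-q(\log t)|\le C\eta\jb\sigma^{-3\mu}t^{4\mu-1}$ for $t\ge t_0$.
\end{lem}

\begin{prp}\label{Profile}
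There are $T\ge1$, with $T=1$ in case {\rm(S)}, and a continuous function $P_0$
vanishing for $\sigma\ge R$ such that \eqref{Asym} holds and
\begin{gather}
|P_0|\le C\eps\jb\sigma^{\mu-1},\label{Rough}\\
|U(t,\sigma,\omega)-P(\log(t/T),\sigma,\omega)|
\le C\eps t^{4\mu-1}\jb\sigma^{-3\mu}\quad\text{in }W_T,\label{UP}\\
|P(\tau,\sigma,\omega)-P(\tau,\sigma,\omega')|
\le C(1+\tau)^2|\omega-\omega'|^{1/2}.\label{Holder}
\end{gather}
\end{prp}

\begin{proof}
For $\sigma\le R$ we apply Lemma~\ref{ODELem} to $z(t)=U(Tt,\sigma,\omega)$,
with $\sigma/T$ in place of $\sigma$ and $t_0=\max\{2,-2\sigma/T\}$. In case
(S), the hypotheses hold with $T=1$ and $\eta=C\eps$ by \eqref{Ue} and
\eqref{Transp}.

In case (L), we claim that they hold for any prescribed $\eta>0$ if $T$ is
large. The bound for $J$ gains the factor $T^{3\mu-1}$. For $\sigma\le-T$, the
bound for $z(t_0)$ gains the factor $T^{\mu-1}$. It remains to show that
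$U(2T,\sigma,\omega)\to0$ uniformly for $-T\le\sigma\le R$. If
$\sigma\le-\sqrt T/2$, this follows from \eqref{Ue}. Otherwise we integrate
$\pa_+|U|\le-|U|^3/(2t)+|H|$ from $\sqrt T$ to $2T$, and obtain by comparison
$$
|U(2T,\sigma,\omega)|\le(\log\sqrt T)^{-1/2}+CT^{(3\mu-1)/2}.
$$
This proves the claim.

We thus have \eqref{Rough}, \eqref{UP} and $|P|\le C\eta$, with $\eta$ as small
as we wish. As $U=0$ for $\sigma=R$, \eqref{UP} and \eqref{Expl} force
$P_0(R,\omega)=0$, and we extend $P_0$ by zero. In $W_T$, \eqref{Asym} follows
from \eqref{Ue} and \eqref{UP}. At the other points with $t\ge T$ and
$\sigma\le R$, the weight $\jb\sigma$ is comparable to $t$, and both $\pa u$ and
$t^{-1/2}P$ are $O(\eps t^{\mu-3/2})$.

Next let $\sigma,\sigma'\le R$ and $\delta=|\sigma-\sigma'|+|\omega-\omega'|>0$.
We show that
$$
|P_0(\sigma,\omega)-P_0(\sigma',\omega')|\le C\delta^{1/2}.
$$
Put $t=1/\delta$. If $t<2\max\{T,|\sigma|,|\sigma'|\}$, this follows from
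\eqref{Rough}. Otherwise, by \eqref{Ue} and \eqref{UP}, the two values of $P$ at
$\tau=\log(t/T)$ differ by at most $Ct^{4\mu-1}$. Gronwall's lemma for
\eqref{ODE}, applied backward, bounds the difference at $\tau=0$ by
$Ct^{C\eta^2}(t^{4\mu-1}+\delta\log t)$. This is at most $C\delta^{1/2}$ for
small $\eta$.

Finally, on bounded subsets of $\{(P_0,K);\ \realpart K\ge0\}$, the first
expression in \eqref{Expl} is Lipschitz in $(P_0,K)$ with constant
$C(1+\tau)^2$. This gives \eqref{Holder}.
\end{proof}

\section{A key proposition on the tail}\label{SecKey}

Put $\beta=3/2$ if \eqref{Sector} holds, and $\beta=0$ otherwise. By
\eqref{ODE},
$$
\pa_\tau(K|P|^2P)=Q(P),\qquad Q(z):=-K(k+K/2)|z|^4z .
$$
Since $k|P|^2\le C/(1+\tau)$, \eqref{Rough} implies
\begin{equation}\label{Qbound}
|Q(P)|\le C\eps(1+\tau)^{-\beta}\jb\sigma^{-3/2},\quad
|M|\le C\eps,\quad|\pa_\tau M|\le C\eps(1+\tau)^{-\beta}.
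\end{equation}

\begin{prp}\label{Key}
We have $a(y,\omega)=M(y,\omega)+O(\eps y^{-\beta}\log y)$ for $y\ge2$.
\end{prp}

\begin{proof}
For bounded $y$ this is clear, so let $y$ be large. We write
$\tau_s=\log(s/T)$, and evaluate
$$
w=(S+\tfrac12)u
$$
in two ways at the point $(t,r\omega)$ given by $\rho=e^y$, $t=\rho^2$,
$r=t-\rho$.
\medskip

\noindent{\bf Step 1: Evaluation by the profile equation.}
By \eqref{Frame},
$$
r^{1/2}w=S\psi=(t+r)D_+\psi-\rho U .
$$
We integrate the identity $\pa_rD_+\psi=\frac12\pa_+U+D_+^2\psi$ over
$-\rho\le\sigma\le R$ at time $t$. By \eqref{Ue} and \eqref{Transp}, and then by
\eqref{Rough} and \eqref{UP},
\begin{align*}
(t+r)D_+\psi&=\frac{t+r}{4t}\int_{-\rho}^RK|U|^2U\,d\sigma
+O(\eps\rho t^{3\mu-1})
=M(\tau_t,\omega)+O(\eps\rho^{-1/2}).
\end{align*}
From \eqref{Rough}, \eqref{UP} and $|P-P_0|\le C\tau|P_0|^3$ we also get
$\rho U(t,-\rho,\omega)=a(y,\omega)+O(\eps\rho^{-1/2})$. Hence
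\begin{equation}\label{W1}
r^{1/2}w=M(\tau_t,\omega)-a(y,\omega)+O(\eps\rho^{-1/2}).
\end{equation}

\noindent{\bf Step 2: The equation for $w$.}
In this step $(t,x)$ is a general point with $r\le t+R$, and $F=F(\pa u)$. Let
$\chi=\chi_1(r/t)\chi_2(t)$ be a smooth cut-off function which is supported in
$\{r\ge t/2,\ t\ge2T\}$ and equals $1$ on $\{r\ge3t/4,\ t\ge3T\}$. Put
$G=\chi\sigma F\omega$. By \eqref{Lind} and \eqref{Basic},
\begin{equation}\label{Gbound}
\jb\sigma|F|_1+|G|_1\le C\eps\jb t^{3\mu-3/2}\jb\sigma^{-2}.
\end{equation}
We claim that
\begin{equation}\label{Weq}
\begin{gathered}
\Box w=G_0+\nabla\cdot G+G_1,\\
G_0=\mathbf 1_{W_T}\,t^{-3/2}Q\bigl(P(\tau_t,\sigma,\omega)\bigr),\qquad
|G_1|\le C\eps\jb t^{8\mu-5/2}\jb\sigma^{-2}.
\end{gathered}
\end{equation}

We have $\Box w=(S+\frac52)F$. If $r\le3t/4$ or $t\le3T$, then $\jb\sigma$ is
comparable to $\jb t$, and each of $\Box w$, $G_0$ and $\nabla\cdot G$ obeys the
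bound stated for $G_1$. In the remaining region $\chi=1$, and
$S=t\pa_++\sigma\pa_r$ gives
$$
(S+\tfrac52)F=t^{-3/2}\,t\pa_+\bigl(F(\hat\omega U+\mathbf e)\bigr)
+\nabla\cdot G-\frac\sigma rF .
$$
The last term is acceptable by \eqref{Gbound}. Using \eqref{Ue}, \eqref{Transp}
and \eqref{UP} in turn, we find
\begin{align*}
t\pa_+\bigl(F(\hat\omega U+\mathbf e)\bigr)
&=t\pa_+(K|U|^2U)+O(\eps t^{3\mu-1}\jb\sigma^{-2})\\
&=Q(U)+O(\eps t^{5\mu-1}\jb\sigma^{-2})
=Q(P)+O(\eps t^{8\mu-1}\jb\sigma^{-2}).
\end{align*}
This proves \eqref{Weq}.
\medskip

\noindent{\bf Step 3: The error terms.}
We return to the point chosen above. We have
$w=w_0+\Duh G_0+\nabla\cdot\Duh G+\Duh G_1$, where $w_0$ is $\eps$ times a fixed
free solution with $C_0^\infty$-data. By \eqref{Free},
$r^{1/2}|w_0|\le C\eps\rho^{-1/2}$. Below, $\ell$ runs over $1,2,4,\dots$.
Lemma~\ref{Kernel} gives
$$
r^{1/2}|\Duh G_1|\le C\eps\sum_\ell(\ell/\rho)^{1/2}\ell^{8\mu-1}
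\le C\eps\rho^{-1/2}.
$$
Since $G$ vanishes near $t=0$, we have $\Gamma\Duh G=\Duh(\Gamma+c)G$ with
$c\in\{0,2\}$. So \eqref{Lind}, \eqref{Gbound} and Lemma~\ref{Kernel} give
$$
r^{1/2}|\nabla\cdot\Duh G|\le C\eps\rho^{-1}t^{3\mu}\le C\eps\rho^{-1/2}.
$$

In the integral \eqref{Polar} for $\Duh G_0$, put $\sigma'=\lambda-s$ and
$s_1=\rho y^{16}$. By \eqref{Qbound} and Lemma~\ref{Kernel}, the part $s\le s_1$
contributes to $r^{1/2}\Duh G_0$ at most
$$
C\eps\sum_{\ell\le2s_1}\min\{1,(\ell/\rho)^{1/2}\}(1+\log\ell)^{-\beta}
\le C\eps y^{-\beta}\log y .
$$
In the same way, the part $s\ge t/2$ contributes $O(\eps y^{-\beta})$, and the
part $\sigma'\le-\rho/2$ contributes $O(\eps\rho^{-1/2}y)$.
\medskip

\noindent{\bf The final step.}
There remains the part $s_1\le s\le t/2$, $-\rho/2\le\sigma'\le R$. Here
$X=(\rho+\sigma')(2(t-s)-\rho-\sigma')$, so that $0<X/Y\le C\rho/s$. The kernel
is therefore supported in $|\theta|\le C(\rho/s)^{1/2}$, and \eqref{Ell2} yields
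$$
\frac{r^{1/2}}{2\pi}\,\lambda s^{-3/2}I=\frac1{2s}\bigl(1+O(\rho/s)\bigr).
$$
By \eqref{Rough} and \eqref{Holder}, replacing the direction
$e^{i\theta}\omega$ by $\omega$ changes $Q(P)$ by at most
$C\eps y^2\jb{\sigma'}^{-2}(\rho/s)^{1/4}$. These two approximations cost
$$
C\eps y^2\int_{s_1}^\infty(\rho/s)^{1/4}\frac{ds}s\le C\eps y^{-2}.
$$
Extending the $\sigma'$-integral to $\R$ costs $O(\eps\rho^{-1/2}y)$. We are
left with
$$
\int_{s_1}^{t/2}\int_\R Q\bigl(P(\tau_s,\sigma',\omega)\bigr)\,d\sigma'\,
\frac{ds}{2s}=M(\tau_{t/2},\omega)-M(\tau_{s_1},\omega).
$$
Since $\tau_{t/2}=\tau_t-\log2$ and $\tau_{s_1}=y+O(\log y)$, \eqref{Qbound}
leads to
$$
r^{1/2}w=M(\tau_t,\omega)-M(y,\omega)+O(\eps y^{-\beta}\log y).
$$
Comparison with \eqref{W1} proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SecMain}

The global existence and \eqref{Asym} are contained in
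Propositions~\ref{Apriori} and \ref{Profile}. Assertions (i) and (ii) follow
from Proposition~\ref{Key}, \eqref{Rough} and \eqref{Qbound}. In the rest of
this section we assume $\min k>0$, which implies \eqref{Sector}. We often omit
$\omega$; all estimates are uniform in it. We need two lemmas.

\begin{lem}\label{Growth}
Let $A$ be a continuous solution to \eqref{FE}, and put $B(y)=\Lambda(y)A(y)$.
If $y_0\ge e$ and $y_{j+1}=e^{2y_j}$, then $|B(y_0)|\le|B(y_j)|\le C|B(y_0)|$
for all $j$. In particular $B$ is bounded on $[e,\infty)\times\Sph^1$.
\end{lem}

\begin{proof}
The piecewise continuous function $l=(\log\Lambda)'$ vanishes for $y<1$ and
satisfies $l(y)=(1+l(\log y))/y$ for $y>1$. By induction $0\le l\le1$, and hence
$l(y)\le2/y$. We note for later use that
\begin{equation}\label{Lam}
\Lambda(y)\le\Lambda(2y)\le4\Lambda(y),\qquad
\Lambda(y)\le y(\log y)^2\qquad(y\ge e).
\end{equation}
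By \eqref{FE},
$$
B(e^{2y})=\frac{\Lambda(\log y+\log2)}{\Lambda(\log y)}B(y),\qquad y\ge e .
$$
The quotient lies between $1$ and $\exp(2/\log y)$, and
$\sum_j1/\log y_j\le C$. This proves the inequalities. Every $y\ge e$ is some
$y_j$ with $y_0\in[e,e^{2e}]$, so $B$ is bounded.
\end{proof}

Let $y_*$ be a large constant independent of $\eps$, and put
$y_\eps=\max\{y_*,1/\eps\}$.

\begin{lem}\label{Freeze}
Let $\Phi:\C\to\C$ have Lipschitz constant at most $C$ and satisfy
$|\Phi(z)|\le C\min\{1,|z|^2\}$. Then, for $y\ge y_\eps$,
$$
e^{-y}\int_\R\Phi\bigl(e^yP_0(\sigma)\bigr)d\sigma
=\int_0^\infty\Phi\bigl(a(y)/\xi\bigr)d\xi+O(\eps y^{-4/3}).
$$
\end{lem}

\begin{proof}
Substitute $\sigma=-e^y\xi$. The integrand on the left vanishes for
$\xi<-Re^{-y}$, and it equals $\Phi(a(y+\log\xi)/\xi)$ for $\xi>0$. As $a$ is
bounded, the ranges $\xi\le y^{-3}$ and $\xi\ge y^3$ contribute
$O(y^{-3})=O(\eps y^{-2})$ to either side. In the remaining range, \eqref{Tail}
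and \eqref{Qbound} give
$$
|a(y+\log\xi)-a(y)|\le C\eps y^{-3/2}\log y .
$$
Integration against $d\xi/\xi$ yields $O(\eps y^{-3/2}(\log y)^2)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
By \eqref{Expl}, $P=P_0(1+k|P_0|^2\tau)^{-K/(2k)}$. Hence
\begin{equation}\label{MPhi}
\begin{gathered}
2\tau M(\tau)=\tau^{-1/2}\int_\R\Phi\bigl(\tau^{1/2}P_0(\sigma)\bigr)d\sigma,\\
\Phi(z):=K|z|^2z\,(1+k|z|^2)^{-1-K/(2k)}.
\end{gathered}
\end{equation}
Since $\realpart K/(2k)=1/2$, this $\Phi$ is admissible in Lemma~\ref{Freeze}.
The substitution $x=k|z|^2/\xi^2$ shows that
$$
\int_0^\infty\Phi(z/\xi)\,d\xi
=\frac{Kz}{2k}\int_0^\infty(1+x)^{-1-K/(2k)}dx=z .
$$
We take $\tau=e^{2y}$ in \eqref{MPhi}, and use \eqref{Tail} to replace
$M(e^{2y})$ by $a(e^{2y})$. The result is
\begin{equation}\label{AFE}
2e^{2y}a(e^{2y})=a(y)+O(\eps y^{-4/3}),\qquad y\ge y_\eps .
\end{equation}

For $y\in\R$ put $y_0=y$, $y_{j+1}=e^{2y_j}$, and
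$a_j(y)=a(y_j)\prod_{i=1}^j(2y_i)$. Then $y_j\to\infty$. Once $y_j\ge y_\eps$,
\eqref{AFE} gives
$$
|a_{j+1}(y)-a_j(y)|\le C\eps y_j^{-4/3}\prod_{i=1}^j(2y_i).
$$
The ratio of two consecutive right-hand sides is
$2y_{j+1}^{-1/3}y_j^{4/3}\le1/2$. Thus $a_j$ converges locally uniformly to a
continuous function $A$, and
\begin{equation}\label{aA}
|A(y)-a(y)|\le C\eps y^{-4/3},\qquad y\ge y_\eps .
\end{equation}
The identity $a_{j+1}(y)=2e^{2y}a_j(e^{2y})$ yields \eqref{FE}. By
Lemma~\ref{Growth} and \eqref{Lam}, $|a(y)|\le C_\eps/\Lambda(y)$ for $y\ge e$.
This is \eqref{Best}, because $\Lambda(e^y)=e^y\Lambda(y)$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
By \eqref{UP} and \eqref{ODE},
$|U-P_0|\le C\eps t^{4\mu-1}+C\eps^3\log t$ in $W_1$. On bounded time intervals,
$u/\eps$ converges in $C^1$ to the free solution $u_0$ as $\eps\to0$. Letting
$\eps\to0$ and then $t\to\infty$, we obtain from \eqref{Rad} that
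\begin{equation}\label{Lin}
\lim_{\eps\to0}\eps^{-1}P_0(\sigma,\omega)=\FF(\sigma,\omega).
\end{equation}
Fix $s>0$. For small $\eps$ we have $s\eps^{-2}\ge y_\eps$, so \eqref{Tail} and
\eqref{aA} show that $A-M=O(\eps^{11/3})$ at $y=s\eps^{-2}$. By \eqref{MPhi},
\eqref{Rough}, \eqref{Lin} and dominated convergence,
\begin{equation}\label{M0}
\lim_{\eps\to0}\eps^{-3}A(s\eps^{-2},\omega)=M_0(s,\omega)
:=\frac1{2s^{3/2}}\int_\R\Phi\bigl(s^{1/2}\FF(\sigma,\omega)\bigr)d\sigma .
\end{equation}
By \eqref{aA}, \eqref{Lam} and Lemma~\ref{Growth}, it now suffices to show that
$M_0\not\equiv0$.

The two terms of $\mathcal R$ have opposite parity under
$(s,\omega)\mapsto(-s,-\omega)$, and the Radon transform is injective. Hence
there is $\omega$ with $\mathcal R(\cdot,\omega)\not\equiv0$. This function has
compact support, so it has a first nonvanishing moment, of order $j$ say. For
$\rho>R$, \eqref{Rad} reads
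$$
\FF(-\rho,\omega)=\frac1{4\sqrt2\,\pi}\int_{-R}^R(\rho+s)^{-3/2}
\mathcal R(s,\omega)\,ds .
$$
Thus $\FF(-\rho,\omega)=(c+o(1))\rho^{-\gamma}$ as $\rho\to\infty$, where
$\gamma=j+3/2$ and $c\ne0$. Substituting $\sigma=-s^{1/(2\gamma)}\xi$ in
\eqref{M0} and using dominated convergence, we get
\begin{align*}
\lim_{s\to\infty}2s^{\frac32-\frac1{2\gamma}}M_0(s,\omega)
&=\int_0^\infty\Phi(c\xi^{-\gamma})\,d\xi
=c'\int_0^\infty\frac{x^{\frac12-\frac1{2\gamma}}}{(1+x)^{1+K/(2k)}}\,dx
\end{align*}
with $c'\ne0$. The last integral is Euler's beta function at two arguments whose
real parts are $\frac32-\frac1{2\gamma}$ and $\frac1{2\gamma}$. Both are
positive, and the gamma function has no zeros, so the integral does not vanish.
\end{proof}

\section{Proof of Corollaries~\ref{Strict} and \ref{Weak}}\label{SecCor}

The remainder in \eqref{Asym} vanishes for $r\ge t+R$, so its $L^2$ norm is
$O(\eps t^{\mu-1/2})$. Using $|\hat\omega|^2=2$, $r/t=1+\sigma/t$, \eqref{Expl}
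and \eqref{Rough}, we obtain
\begin{equation}\label{Energy}
\|u(t)\|_E^2=\int_{\Sph^1}\int_\R
\frac{|P_0|^2\,d\sigma\,d\omega}{1+k|P_0|^2\log(t/T)}+O(\eps^2t^{-1/4}).
\end{equation}
Replacing $\log(t/T)$ by $\tau:=\log t$ multiplies the integral by
$1+O(1/\tau)$.

\begin{proof}[Proof of Corollary~$\ref{Strict}$]
Apply Lemma~\ref{Freeze} to the function $|z|^2/(1+k|z|^2)$ with
$y=\frac12\log\tau$. This gives
\begin{align*}
\sqrt\tau\int_\R\frac{|P_0|^2\,d\sigma}{1+k|P_0|^2\tau}
&=\int_0^\infty\frac{|a(y)|^2\,d\xi}{\xi^2+k|a(y)|^2}+O(\eps y^{-4/3})
=\frac{\pi|a(y)|}{2\sqrt k}+O(\eps y^{-4/3}).
\end{align*}
Now \eqref{EnAsym} follows from \eqref{aA} and \eqref{Energy}. The assertions on
\eqref{Limsup} follow from Lemma~\ref{Growth}, \eqref{Lam} and
Theorem~\ref{Main}~(iv).
\end{proof}

\begin{proof}[Proof of Remark~$\ref{Osc}$]
Here $\FF$, $M_0$ and $A$ are real and independent of $\omega$, and
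$M_0(s)=\frac12\int\FF^3(1+s\FF^2)^{-3/2}d\sigma$. Fubini's theorem and
\eqref{Rad} give
$$
\int_0^\infty M_0(s)\,ds=\int_\R\FF(\sigma)\,d\sigma=0 .
$$
Since $M_0\not\equiv0$, it takes both signs. By \eqref{M0}, so does $A$ for
small $\eps$. Hence $A$ has a zero, and by \eqref{FE} it has arbitrarily large
zeros. The claim follows from \eqref{EnAsym} and \eqref{Lam}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Weak}$]
For a continuous function $z=z(\sigma,\omega)\ge0$, put
$$
J_\tau[z]=\tau^{\frac1{2\nu}}\int_\R\int_{\Sph^1}
\frac{z^2}{1+k\tau z^2}\,d\omega\,d\sigma .
$$
We claim that if $z\le z_1(\sigma)$ with $z_1\in L^{2-1/\nu}(\R)$, then
\begin{equation}\label{Jlim}
\lim_{\tau\to\infty}J_\tau[z]=\int_\R\frac{dx}{1+x^{2\nu}}
\sum_{j:\,\nu_j=\nu}c_j^{-\frac1{2\nu}}
\int_\R z(\sigma,\omega^j)^{2-\frac1\nu}d\sigma .
\end{equation}
For fixed $\sigma$, substitute $\theta=\theta_j+\tau^{-1/(2\nu_j)}x$ near each
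zero of $k$. Dominated convergence then gives the limit of the angular integral,
to which only the zeros with $\nu_j=\nu$ contribute. Moreover the integrand is
increasing in $z$, and $k\ge c\min_j|\omega-\omega^j|^{2\nu}$. So
$\tau^{1/(2\nu)}$ times the angular integral is at most $Cz_1^{2-1/\nu}$, and
\eqref{Jlim} follows. The first integral in \eqref{Jlim} equals
$\pi/(\nu\sin\frac\pi{2\nu})$. If $\nu\ge2$, then \eqref{Rough} allows us to
take $z=|P_0|$.

Let $\nu=1$. By \eqref{Sector} and \eqref{Expl},
$$
|M(y)|\le Ck\int_\R|P(y,\sigma)|^3d\sigma\le C\sqrt{k/y}.
$$
Hence \eqref{Tail} gives $|P_0|\le z_1+z_2$, where
$$
z_1=\frac{C}{\jb\sigma(\log(2+|\sigma|))^{4/3}}\in L^1(\R),\qquad
z_2=\frac{C\sqrt{k(\omega)}}{\jb\sigma(\log(2+|\sigma|))^{1/2}} .
$$
The function $z=\min\{|P_0|,z_1\}$ satisfies \eqref{Jlim}, and it agrees with
$|P_0|$ at $\omega=\omega^j$. We have $z\le|P_0|\le z+z_2$, and
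$z\mapsto z(1+k\tau z^2)^{-1/2}$ is increasing and subadditive. Therefore
$$
0\le J_\tau[|P_0|]^{1/2}-J_\tau[z]^{1/2}\le J_\tau[z_2]^{1/2}.
$$
Finally,
$$
J_\tau[z_2]\le C\int_{\Sph^1}\int_\R
\frac{k\sqrt\tau\,d\sigma}{\jb\sigma^2\log(2+|\sigma|)+k^2\tau}\,d\omega .
$$
The substitution $\sigma=k\sqrt\tau\,\xi$ shows that the inner integral is
bounded, and that it tends to zero whenever $k(\omega)>0$. So $J_\tau[z_2]\to0$.

In both cases the formula follows from \eqref{Energy}. The positivity follows
from \eqref{Lin} and the continuity of $P_0$.
\end{proof}

\section{Proof of Theorem~\ref{Gap}}\label{SecGap}

Since the flow is a contraction, we may assume that the data belong to
$C_0^\infty(\R^n)$. We use the conventions of Section~\ref{SecLarge}. Let $u_m$
solve \eqref{Trunc} with $m<\infty$. By Lemma~\ref{First}, $\pa u_m$ and
$\pa^2u_m$ are bounded in $L^\infty_tL^2_x$. On balls, the embedding
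$H^1\subset L^{2p}$ is compact, because $(n-2)p<n$. Hence, along a subsequence,
$\pa_tu_m$ converges in $L^{2p}$ locally uniformly in $t$, and the weak limit of
$u_m$ solves \eqref{Damp}. By uniqueness this limit is $u$. Lemma~\ref{First},
\eqref{Lind} and the energy identity now give
\begin{equation}\label{GapB}
\|\nabla Lu(t)\|_{L^2}+\|\jb{t-r}\nabla\pa u(t)\|_{L^2}\le C,\qquad
v\in L^{p+1}\bigl((t_*,\infty)\times\R^n\bigr).
\end{equation}

We first show that low frequencies carry little energy, uniformly in time. Take
a radial function $\varphi\ge0$ in $C_0^\infty(\{|x|<1\})$ with integral one.
Put $\varphi_\ell=\ell^{-n}\varphi(\cdot/\ell)$ and
$\delta_\ell=\sup_t\|\varphi_\ell*\pa u(t)\|_{L^2}$. The energy identity for
$\varphi_\ell*u$ gives
$$
\delta_\ell^2\le\|\varphi_\ell*\pa u(t_*)\|_{L^2}^2
+2\int_{t_*}^\infty\|\varphi_\ell*v\|_{L^{p+1}}\|v\|_{L^{p+1}}^p\,dt .
$$
For $1<q<\infty$, convolution with $\varphi_\ell$ is a contraction on $L^q$ which
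tends strongly to zero as $\ell\to\infty$. Thus $\delta_\ell\to0$ by dominated
convergence.

Fix $\ell\ge2$, and let $t\ge2\ell^2$. In the interior region, \eqref{GapB}
yields
\begin{align*}
\|\pa u(t)\|_{L^2(r\le t-\ell^2)}
&\le\delta_\ell+\ell\,\|\nabla\pa u(t)\|_{L^2(r\le t-\ell^2+\ell)}
\le\delta_\ell+C/\ell .
\end{align*}
On the shell $\Sigma_t=\{t-\ell^2\le r\le t\}$ we use \eqref{Boost}. As $Lu$
vanishes on $r=t$, Poincar\'e's inequality and \eqref{GapB} give
$t^{-1}\|Lu\|_{L^2(\Sigma_t)}\le C\ell^2/t$. By H\"older's inequality and
$(n-1)(p-1)\le2$,
$$
\|v(t)\|_{L^2(\Sigma_t)}^{p+1}
\le C(\ell^2t^{n-1})^{\frac{p-1}2}\|v(t)\|_{L^{p+1}}^{p+1}
\le C\ell^{p-1}\,t\,\|v(t)\|_{L^{p+1}}^{p+1}.
$$
The lower limit of the right-hand side as $t\to\infty$ is zero, because
$\|v(t)\|_{L^{p+1}}^{p+1}$ is integrable. Consequently
$$
\liminf_{t\to\infty}\|\pa u(t)\|_{L^2}\le\delta_\ell+C/\ell .
$$
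We let $\ell\to\infty$. Since the energy is nonincreasing, it tends to zero.
\qed

\end{document}
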